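\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\Van}{\operatorname{Van}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\title{A Uniform Gaussian Approximation for the Mutual Information of Correlated Multi-Antenna Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the mutual information of a Kronecker-correlated MIMO Rayleigh channel with no assumption on the numbers of antennas, the correlation matrices or the signal to noise ratio (SNR). We bound its Wasserstein and Kolmogorov distances to the Gaussian law given by the usual deterministic equivalents, the variance being capped at very high SNR. The bounds are explicit up to a universal constant, and their order is attained. In particular, the deterministic equivalent is always within a universal number of nats of the ergodic mutual information. We also give a necessary and sufficient condition for asymptotic normality. The proofs combine Gaussian integration by parts with the log-concavity and positive dependence of the eigenvalues of an auxiliary matrix.
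\end{abstract}

\section{Introduction}

The outage probability of a slowly fading multi-antenna link is the distribution function of its mutual information $I$ \cite{tel}. For a Rayleigh channel with Kronecker correlation, the moment generating function of $I$ is a ratio of determinants \cite{smm}, which is hard to use for large arrays. One therefore replaces $I$ by a Gaussian variable, whose mean $V$ and variance $\sigma^2$ were computed by the replica method in \cite{mss}. Hachem, Khorunzhiy, Loubaton, Najim and Pastur \cite{src} justified this. They proved that $\E I=V+O(1/n)$ and that $(I-V)/\sigma$ is asymptotically standard normal. They assume that the antenna numbers $N$ and $n$ grow proportionally, that the SNR is fixed, and that the correlation matrices have bounded norms and traces of order $n$.

Later work has mostly enlarged the channel model within this regime. Central Limit Theorems (CLT) are known for variance profiles \cite{hln}, non-centered matrices \cite{hkns}, and separable matrices with non-Gaussian entries \cite{blp,rhyc,llp}. The mean has been approximated for general Gaussian covariances \cite{ztzxs}. Rates of normal approximation for related models appear in \cite{cha,bb,chbh,zs}; in particular, the inequality of \cite{cha} is well suited to a fixed SNR. Outside the proportional regime, normality is known in separate limits, such as low or high SNR without correlation \cite{hmt}, or one large array under a Lyapunov-type condition \cite{ll}. We know of no result that covers these regimes together, or that says exactly when $I$ is asymptotically Gaussian.

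This paper removes all three assumptions of \cite{src}. One explicit parameter $\Delta$ controls the error for every Kronecker Rayleigh channel. Up to a universal constant, the error is at most $\min(1,\Delta)$ in Wasserstein distance, and at most this number divided by the standard deviation in Kolmogorov distance. Asymptotic normality holds if and only if a product of two stable ranks tends to infinity.

The Poincar\'e-Nash inequality, which controls the variances in \cite{src}, loses a power of the SNR. We replace it by a concentration inequality with no such loss. It comes from writing $I$ as a linear statistic of a matrix built by rank-one updates, and it combines three known ideas: the interlacing density of a rank-one update \cite{fr}; positive dependence of eigenvalues, as in \cite{dh} for Wishart matrices; and a Toda lattice identity of the kind used in \cite{sv}. The same representation shows that $I$ has a log-concave density. We then interpolate along a characteristic of the canonical equations, a device familiar from local laws \cite{sw}.

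Section \ref{s:main} states the results and Section \ref{s:tools} gathers the tools. Sections \ref{s:first} and \ref{s:second} prove the two bounds. Section \ref{s:nec} proves the criterion and the optimality of the bounds. Three technical proofs are in the Appendix.

\section{Notations and Statement of the main results}\label{s:main}

\subsection{The model}
Let $X$ be an $N\times n$ matrix with independent $\mathcal{CN}(0,1)$ entries, and let $\rho>0$. Let $D$ and $\tilde D$ be nonzero nonnegative matrices of sizes $N$ and $n$. By unitary invariance we take them diagonal. The mutual information is
\[
I=\log\det\Big(1+\frac\rho n D^{1/2}X\tilde DX^*D^{1/2}\Big).
\]
A scalar added to a matrix stands for a multiple of the identity.

\subsection{Notations}
By \cite[Proposition 1]{src}, the system
\[
\delta=\tfrac1n\tr DT,\quad \tilde\delta=\tfrac1n\tr\tilde D\tilde T,\qquad
T=(1+\rho\tilde\delta D)^{-1},\quad \tilde T=(1+\rho\delta\tilde D)^{-1}
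\]
has a unique positive solution. Put $m=n\rho\delta\tilde\delta$ and, as in \cite{src},
\[
V=-\log\det T-\log\det\tilde T-m,\qquad
\theta=\frac{\rho^2}{n^2}\tr(DT)^2\,\tr(\tilde D\tilde T)^2,\qquad \sigma^2=-\log(1-\theta).
\]
Write $\sr(M)=\tr (M^2)/\|M\|^2$ for the stable rank of a Hermitian matrix, $\|M\|$ being the spectral norm. Our parameters are
\[
\Delta=\frac{\rho\,\|DT\|\,\|\tilde D\tilde T\|}{n(1-\theta)},\qquad r=\sr(DT)\,\sr(\tilde D\tilde T),\qquad
\bar\Delta=\min(1,\Delta),\qquad \bar\sigma^2=\min\big(\sigma^2,\log(1+m)\big).
\]
We shall see that $\bar\sigma=\sigma$ whenever $\Delta\le1$.

The distances $d_W$ and $d_K$ are the suprema of $|\E\psi(Y)-\E\psi(Y')|$ over $1$-Lipschitz functions $\psi$ and over indicators of half-lines, respectively. We write $\|Y\|_p=(\E|Y|^p)^{1/p}$ and $Y^\circ=Y-\E Y$. The letters $C$ and $c$ denote positive \emph{universal} constants, which may change from line to line, and $\asymp$ means equality up to such constants.

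\subsection{Statement of the main results}

\begin{theorem}\label{t:1}
For all $N,n,D,\tilde D$ and $\rho$,
\[
d_W\big(I,\cN(V,\bar\sigma^2)\big)\le C\bar\Delta .
\]
In particular $|\E I-V|\le C\bar\Delta\le C$.
\end{theorem}

\begin{theorem}\label{t:2}
For all $N,n,D,\tilde D$ and $\rho$,
\[
d_K\big(I,\cN(V,\bar\sigma^2)\big)\le C\bar\Delta/\bar\sigma .
\]
\end{theorem}

\begin{theorem}\label{t:3}
For any sequence of channels $(N,n,D,\tilde D,\rho)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $r\to\infty$;
\item[(ii)] $(I-V)/\bar\sigma$ converges in distribution to $\cN(0,1)$;
\item[(iii)] $(I-\mu)/s$ converges in distribution to $\cN(0,1)$ for some deterministic sequences $\mu$ and $s>0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:1}
Uniformly in $\rho>0$, we have $d_K(I,\cN(V,\bar\sigma^2))\le C\big[\log(1+\sr(D)\sr(\tilde D))\big]^{-1/2}$.
\end{corollary}

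The next result shows that the order of both bounds is attained, whether $\bar\sigma$ is small, of order one, or large.

\begin{proposition}\label{p:sharp}
Let $D$ and $\tilde D$ be identity matrices, $N<n$, and $\rho\to\infty$. Then $\Delta\to1/(n-N)$ and $\bar\sigma^2\to\log\frac{n}{n-N}$. If the limit of $\Delta/\bar\sigma$ is below a universal constant, then for large $\rho$ the distances in Theorems \ref{t:1} and \ref{t:2} are at least $c\Delta$ and $c\Delta/\bar\sigma$.
\end{proposition}

\begin{remark}
Under the assumptions of \cite{src}, $\sigma$ stays away from $0$ and $\infty$ \cite[Proposition 2]{src}, so $\Delta=O(1/n)$. We recover both theorems of \cite{src}, with rate $1/n$ in the CLT. For the square uncorrelated channel with $\rho\ge1$, one finds $\Delta\asymp\sqrt\rho/n$ and $\bar\sigma^2\asymp\log(1+\min(\sqrt\rho,n))$. The cap on the variance thus acts from $\rho\asymp n^2$ on, and it is needed, since $\sigma\to\infty$ as $\rho\to\infty$ at fixed $n$. We have not tracked the value of $C$, and we do not claim matching lower bounds for every individual channel.
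\end{remark}

\section{Mathematical Tools and Some Useful Results}\label{s:tools}

\subsection{General results}
Delete the zero entries of $D$ and $\tilde D$, keeping the value of $\rho/n$. Put $A=D^{-1}=\mathrm{diag}(a_i)$ and $B=(n/\rho)\tilde D^{-1}=\mathrm{diag}(b_j)$. Any pair $(A,B)$ of positive diagonal matrices arises in this way; we call it a \emph{model}. Define
\[
\mathcal H=\begin{pmatrix}A&X\\-X^*&B\end{pmatrix},\qquad
\mathcal H^{-1}=\begin{pmatrix}G&-K\\K^*&\tilde G\end{pmatrix},\qquad L=\log\det\mathcal H .
\]
Then $G=M^{-1}$ with $M=A+XB^{-1}X^*$, $K=GXB^{-1}$, and $L=\log\det M+\log\det B$. Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $M$. Set $g=\tr G$, $\tilde g=\tr\tilde G$ and $\kappa=\tr KK^*$. Replacing $(A,X,B)$ by $(B,X^*,A)$ preserves $L$ and $\kappa$ and exchanges $G$ and $\tilde G$. Every statement below thus has a mirror image, which we use freely.

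The numbers $x=n\delta$ and $y=\rho\tilde\delta$ solve $x=\sum_i(a_i+y)^{-1}$ and $y=\sum_j(b_j+x)^{-1}$. We have $m=xy$, and $I-V=L-\cV$ with
\[
\cV=\sum_i\log(a_i+y)+\sum_j\log(b_j+x)-xy .
\]
Put $p_i=y/(a_i+y)$ and $q_j=x/(b_j+x)$, so that $\sum p_i=\sum q_j=m$. Let $p_*,q_*$ be their maxima, and let $a_*=\min a_i$, $b_*=\min b_j$. Put also
\begin{gather*}
\epsilon=1-\theta,\qquad v=m\epsilon,\qquad v_p=\sum p_i(1-p_i),\qquad v_q=\sum q_j(1-q_j),\\
\eta=\epsilon(a_*+y)=\epsilon y/p_*,\qquad \tilde\eta=\epsilon(b_*+x)=\epsilon x/q_* .
\end{gather*}
Directly from the definitions,
\begin{gather}
\theta=m^{-2}\sum p_i^2\sum q_j^2=r(p_*q_*/m)^2\le p_*q_*<1,\qquad
\Delta=\frac{p_*q_*}{v}=\frac{\epsilon}{\eta\tilde\eta}=\frac1\epsilon\sqrt{\frac\theta r},\label{e:par}\\
v=v_p+(1-v_p/m)v_q,\qquad \max(v_p,v_q)\le v\le v_p+v_q .\label{e:v}
\end{gather}
If $\Delta\le1$, then $\theta\le v$, which gives $\bar\sigma=\sigma$; moreover $\Delta\le2\sqrt\theta$. We always have $\theta\asymp\min(1,\sigma^2)$.

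For $u,w\ge0$, an argument $(u,w)$ refers to the shifted model $(A+u,B+w)$ with the same $X$. Since $\kappa=\tr(G^2XB^{-2}X^*)$, we have
\begin{equation}\label{e:der}
\partial_u^jL=(-1)^{j-1}(j-1)!\tr G^j,\quad \partial_u\partial_wL=\kappa,\quad
0\le-\partial_u\kappa\le2\|G\|\kappa,\quad 0\le\partial_u^2\kappa\le6\|G\|^2\kappa .
\end{equation}

\begin{lemma}\label{l:shift}
We have $\partial_u\partial_w\cV=\theta/\epsilon$. The functions $\theta(u,w)$ and $\Delta(u,w)$ are nonincreasing in each variable. Also $m(u,0)\le m$, and $\Delta(u,0)\to0$ as $u\to\infty$. On the box $\cB=[0,\eta]\times[0,\tilde\eta]$ we have $\eta(u,w)\ge\eta/2$ and $\tilde\eta(u,w)\ge\tilde\eta/2$.
\end{lemma}

The proof is in Appendix \ref{a:shift}.

\subsection{Gaussian tools}
As in \cite{src}, we use the integration by parts formula $\E[X_{ij}f]=\E[\partial f/\partial\bar X_{ij}]$. The derivatives we need are
\begin{equation}\label{e:dX}
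\frac{\partial L}{\partial\bar X_{ij}}=K_{ij},\qquad
\frac{\partial K_{ij}}{\partial X_{ij}}=G_{ii}\tilde G_{jj},\qquad
\frac{\partial G_{kl}}{\partial\bar X_{ij}}=-K_{kj}G_{il}.
\end{equation}
Applying the formula to $AG+XK^*=1$ and to $\tr M=\tr A+\sum|X_{ij}|^2/b_j$ gives
\begin{equation}\label{e:loop}
\E[(a_i+\tilde g)G_{ii}]=1,\qquad \cov(\tr M,g)=-\E\kappa .
\end{equation}

\subsection{Log-concavity and positive dependence}
We use three classical facts.
\begin{itemize}
\item Marginals of log-concave functions are log-concave, and log-concavity of laws is preserved by affine maps and weak limits \cite{pre,sauw}.
\item A log-concave density on $\mathbb R$ is bounded by the inverse of its standard deviation \cite{sauw}.
\item If a density satisfies $f(\xi\vee\xi')f(\xi\wedge\xi')\ge f(\xi)f(\xi')$, then its law is \emph{associated}: increasing functions are nonnegatively correlated \cite{kr}.
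\end{itemize}

\begin{proposition}\label{p:struct}
In every model:
\begin{enumerate}
\item[(a)] The vectors $(\lambda_i)$ and $(\log\lambda_i)$ have log-concave laws. Hence $I$ has a log-concave density.
\item[(b)] The law of $(\lambda_i)$ is associated. It remains so after reweighting by $\exp\sum f(\lambda_i)$, if $|f'(\lambda)|\le1/\lambda$.
\item[(c)] $\E[\det M]\;\E[(\det M)^{-1}]=1+\E\kappa$.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{a:struct}. The following consequence replaces the Poincar\'e-Nash inequality. Put $\vartheta=\min(1,\E\kappa)$.

\begin{proposition}\label{p:conc}
Let $s>0$, let $f$ be Lipschitz with $|f'(\lambda)|\le s/(\lambda+s)^2$, and let $Y=\sum f(\lambda_i)$. Then $\E e^{\pm Y^\circ}\le e^{2\vartheta}$. Hence $\E|Y^\circ|^p\le C_p\vartheta$ for $p\ge2$.
\end{proposition}

\begin{IEEEproof}
Let $\E_\pm$ and $\E_Y$ be the expectations reweighted by $\det(M+s)^{\pm1}$ and by $e^Y$. Put $g_s=\tr(M+s)^{-1}$. Apply Proposition \ref{p:struct}(c) to $(A+s,B)$ and take the logarithmic derivative in $s$. By \eqref{e:der} and $\|G(s,0)\|\le1/s$,
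\[
s(\E_-g_s-\E_+g_s)=\frac{-s\,\partial_s\E\kappa(s,0)}{1+\E\kappa(s,0)}\le\frac{2\E\kappa(s,0)}{1+\E\kappa(s,0)}\le2\vartheta .
\]
The functions $\log\det(M+s)\pm Y$ are increasing in $\lambda$. By association, for any increasing $\phi$, both $\E\phi$ and $\E_Y\phi$ lie between $\E_-\phi$ and $\E_+\phi$. Now $Y=\frac12(\phi_1-\phi_2)$, where $\phi_1=Y-sg_s$ and $\phi_2=-Y-sg_s$ are increasing. Therefore
\[
\E_YY-\E Y\le\tfrac12(\E_+-\E_-)(\phi_1+\phi_2)\le2\vartheta .
\]
Jensen's inequality gives $\log\E e^Y\le\E_YY$. The same argument applies to $-Y$. The moment bounds follow from $\E[\cosh Y^\circ-1]\le C\vartheta$.
\end{IEEEproof}

\subsection{Variance estimates and approximation rules}

\begin{proposition}\label{p:res}
There is a universal $\Delta_0\in(0,1/8]$ such that every model with $\Delta\le\Delta_0$ satisfies:
\begin{enumerate}
\item[(a)] $\E\|G\|^k\le(C/\eta)^k$ for $1\le k\le c/\Delta$, where $c/\Delta_0\ge1000$;
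\item[(b)] $\|(\tr G^j)^\circ\|_{64}\le C\eta^{-j}$ and $\|(\tr G^j)^\circ\|_2\le C\eta^{-j}(\sqrt\vartheta+\Delta)$ for $j=1,2,3$;
\item[(c)] $|\E g-x|\le C/\eta$.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{a:res}. By Lemma \ref{l:shift} and the monotonicity of $\kappa$, (a) and (b) hold at every point of $\cB$, with the values of $\eta$, $\vartheta$ and $\Delta$ taken at the origin.

The quantity $\kappa$ is a mixed derivative of $L$ and is not a function of $\lambda$. We reach it through the next lemma, in which subscripts denote partial derivatives.

\begin{lemma}\label{l:diff}
Let $f$ be a smooth, possibly random, function on $[0,1]^2$. Let $\|\cdot\|$ be a supremum of weighted $L^p$ seminorms. Then, for $0<h\le1/2$,
\begin{align}
\|f_{12}(0,0)\|&\le C\sup\big(\|f_1\|+\|f_{111}\|+\|f_{222}\|\big),\label{e:d1}\\
\|f_{12}(0,0)\|&\le C\sup\big(h^{-2}\|f\|+h^2\|f_{1112}\|+h^2\|f_{1222}\|\big).\label{e:d2}
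\end{align}
\end{lemma}

\begin{IEEEproof}
For a function of one variable let $Q_hf=(-3f(0)+4f(h)-f(2h))/(2h)$. Then $\|Q_hf\|$ is bounded both by $4h^{-1}\sup\|f\|$ and by $3\sup\|f'\|$, and $\|Q_hf-f'(0)\|\le Ch^2\sup\|f'''\|$. Let $Q_h$ act on the first variable and $\tilde Q_h$ on the second. The identity
\[
Q_h\tilde Q_h-\partial_1\partial_2=(Q_h-\partial_1)\tilde Q_h+(\tilde Q_h-\partial_2)\partial_1
\]
gives \eqref{e:d2}. Next,
\[
Q_h\tilde Q_h-Q_{h/2}\tilde Q_{h/2}=(Q_h-Q_{h/2})\tilde Q_h+Q_{h/2}(\tilde Q_h-\tilde Q_{h/2}).
\]
Applied to $f$, this has norm at most $Ch\sup(\|f_{111}\|+\|f_{222}\|)$. Sum over $h=2^{-k}$, $k\ge1$, and use $\|Q_{1/2}\tilde Q_{1/2}f\|\le C\sup\|f_1\|$ to get \eqref{e:d1}.
\end{IEEEproof}

\section{First Order Approximation: Proof of Theorem \ref{t:1}}\label{s:first}

\subsection*{Outline of the proof}
Steps A to C assume $\Delta\le\Delta_0$. Step A interpolates between a constant and $I-V$, and bounds the mean. Step B deduces an approximation of $\kappa$ from this bound. Step C concludes. Step D compares a model having $\Delta>\Delta_0$ with one of its shifts.

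\subsection{Interpolation and the mean}
For $0\le t\le1$, let $L_t,g_t,\tilde g_t,\kappa_t$ be built from $(A+(1-t)y,\ \sqrt tX,\ B+(1-t)x)$. Put $Z_t=L_t-\cV-(1-t)m$, so that $Z_0=0$ and $Z_1=I-V$. By \eqref{e:dX}, $\sum_{ij}\partial^2\psi(L)/\partial X_{ij}\partial\bar X_{ij}=\psi'(L)g\tilde g+\psi''(L)\kappa$. Integration by parts thus yields
\begin{equation}\label{e:flow}
\frac{d}{dt}\E\psi(Z_t)=\E\big[\psi'(Z_t)\cR_t+\psi''(Z_t)\kappa_t\big],\qquad \cR_t=(g_t-x)(\tilde g_t-y).
\end{equation}
For $t>0$, mark with primes the quantities of the model $t^{-1/2}(A+(1-t)y,\ B+(1-t)x)$. Its canonical solution is $(x',y')=\sqrt t(x,y)$. With $\epsilon_t=1-t^2\theta$, one checks that
\begin{equation}\label{e:scale}
\begin{gathered}
Z_t=L'-\cV',\qquad t\cR_t=(g'-x')(\tilde g'-y'),\qquad t\kappa_t=\kappa',\\
\theta'=t^2\theta,\qquad \Delta'=t\Delta\epsilon/\epsilon_t\le\Delta .
\end{gathered}
\end{equation}
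Proposition \ref{p:res}(b,c) and \eqref{e:par} give $\|(g-x)(\tilde g-y)\|_2\le C\Delta/\epsilon$ in any model with $\Delta\le\Delta_0$. Hence
\begin{equation}\label{e:R}
\|\cR_t\|_2\le C\Delta\epsilon/\epsilon_t^2,\qquad \int_0^1\|\cR_t\|_2\,dt\le C\Delta\epsilon\int_0^1\frac{dt}{(1-t\theta)^2}=C\Delta .
\end{equation}
Taking $\psi(z)=z$ in \eqref{e:flow}, and applying the result to all shifts by Lemma \ref{l:shift}, we obtain
\begin{equation}\label{e:mean}
|\E L(u,w)-\cV(u,w)|\le C\Delta\qquad(u,w\ge0).
\end{equation}

\subsection{Approximation of $\kappa$}
We prove that
\begin{equation}\label{e:kappa}
\|\kappa-\theta/\epsilon\|_2\le C\Delta\sqrt\theta/\epsilon .
\end{equation}
Rescale $\cB$ to the unit square, so that $L_{12}=\eta\tilde\eta\kappa=(\epsilon/\Delta)\kappa$. Let $k_0=\|\kappa(0,0)\|_2$. By \eqref{e:der} and Proposition \ref{p:res}(a), the first and second derivatives of $\E\kappa$ in each rescaled variable are at most $Ck_0$ in absolute value.

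\emph{Fluctuations.} Apply \eqref{e:d1} to $L^\circ$ and use Proposition \ref{p:res}(b). This gives
\begin{equation}\label{e:kfl}
\|\kappa^\circ\|_2\le C(\Delta/\epsilon)(\sqrt\vartheta+\Delta).
\end{equation}
By \eqref{e:mean}, the integral of $(\E L-\cV)_{12}$ over $[0,h]^2$ is $O(\Delta)$. Since $\theta/\epsilon$ is largest at the origin,
\[
\E\kappa\le\theta/\epsilon+C\Delta^2/(\epsilon h^2)+Chk_0 .
\]
Fix a small universal $h$ and add \eqref{e:kfl}. As $\Delta^2\le4\theta$, we get $k_0\le C\theta/\epsilon+C\Delta\sqrt\vartheta/\epsilon$. If $\theta\ge1/2$ we use $\vartheta\le1$, and otherwise $\vartheta\le k_0$. In both cases $k_0\le C\theta/\epsilon$ and $\vartheta\le C\theta$. So \eqref{e:kfl} has the order claimed in \eqref{e:kappa}.

\emph{Mean.} We now know that $|\E L_{1112}|+|\E L_{1222}|\le C\theta/\Delta$. The same bound holds for $\cV$. To see this, repeat each $a_i$ and each $b_j$ exactly $k$ times and multiply them by $\sqrt k$. The new model has parameters $\theta$, $\Delta/k$, $\sqrt k\eta$ and $\sqrt k\tilde\eta$. On its rescaled box, its deterministic equivalent is $k\cV$ plus a constant. By \eqref{e:mean}, its function $k^{-1}\E L$ converges uniformly to $\cV$, up to an additive constant, as $k\to\infty$. The two fourth derivatives of $k^{-1}\E L$ are bounded by $C\theta/\Delta$, and this bound passes to the limit.

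Apply \eqref{e:d2} to $\E L-\cV$ with $h^2=\Delta/(8\sqrt\theta)\le1/4$. We get $(\epsilon/\Delta)|\E\kappa-\theta/\epsilon|\le C\sqrt\theta$, which proves \eqref{e:kappa}.

\subsection{The Wasserstein bound}
Put $\cS_t=\kappa_t-t\theta/\epsilon_t$ and $\ell=\ell_t=\sqrt{\log(\epsilon_t/\epsilon)}$. Then $\ell$ decreases from $\sigma$ to $0$, and $\ell\,|d\ell|=t\theta\,dt/\epsilon_t$. By \eqref{e:scale} and \eqref{e:kappa},
\begin{equation}\label{e:S}
\|\cS_t\|_2\,dt\le C\,\frac{t\sqrt\theta\,\Delta\epsilon}{\epsilon_t^2}\,dt=C\frac{\Delta}{\sqrt\theta}\,e^{-\ell^2}\ell\,|d\ell| .
\end{equation}
Let $\zeta$ be standard normal and $\psi_t(z)=\E\psi(z+\ell_t\zeta)$. Then $\partial_t\psi_t=-(t\theta/\epsilon_t)\psi_t''$, so \eqref{e:flow} gives
\begin{equation}\label{e:lind}
\E\psi(I-V)-\E\psi(\sigma\zeta)=\int_0^1\E\big[\psi_t'(Z_t)\cR_t+\psi_t''(Z_t)\cS_t\big]\,dt .
\end{equation}
If $\psi$ is $1$-Lipschitz, then $|\psi_t'|\le1$ and $|\psi_t''|\le1/\ell$. Since $\int_0^\sigma e^{-\ell^2}d\ell\le C\sqrt\theta$, the right side is $O(\Delta)$ by \eqref{e:R} and \eqref{e:S}. This proves Theorem \ref{t:1} for $\Delta\le\Delta_0$.

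\subsection{The case $\Delta>\Delta_0$}\label{s:large}
Here $\bar\Delta\asymp1$, and $v_p,v_q\le v\le C$. Hence $\epsilon\le C/(1+m)$ and $\bar\sigma^2=\log(1+m)+O(1)$.

\emph{A lower bound on the mean.} We expand in minors, as in \cite{onbp}. Let $J$ and $J'$ be random index sets that contain $i$ and $j$ independently, with probabilities $p_i$ and $q_j$. Let $\pi$ and $\pi'$ be their laws. The Cauchy-Binet formula gives
\begin{equation}\label{e:cb}
e^{I-V}=e^m\sum_{|J|=|J'|}\pi(J)\pi'(J')\,m^{-|J|}\,|\det X_{J,J'}|^2 .
\end{equation}
Let $k$ be an integer nearest to $m$. Then $\PP(|J|=k)\ge c$. Indeed, $|J|-k$ has a unimodal law, bounded variance and mean in $[-\frac12,\frac12]$. Any weak limit of such laws is supported on an interval of integers and has mean in $[-\frac12,\frac12]$, so it charges $0$. Likewise $\PP(|J'|=k)\ge c$.

The square modulus of a $k\times k$ minor of $X$ is a product of independent Gamma variables of shapes $1,\dots,k$. Its logarithm has mean $k\,\Gamma'(k+1)/\Gamma(k+1)-k\ge k\log k-k$. Keep only the terms with $|J|=k$ in \eqref{e:cb} and apply Jensen's inequality:
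\begin{equation}\label{e:low}
\E L-\cV\ge-C+m-k+k\log(k/m)\ge-C .
\end{equation}

\emph{A comparison model.} Let $\tau=1/(m\Delta_0)$ and
\[
x'=\sum_i\frac1{a_i+(1+\tau)y},\quad y'=\sum_j\frac1{b_j+(1+\tau)x},\quad u=(1+\tau)y-y',\quad w=(1+\tau)x-x' .
\]
Both $x'/x$ and $y'/y$ lie in $[(1+\tau)^{-1},1]$, so $u,w>0$. The shift $(u,w)$ has canonical solution $(x',y')$; mark its parameters with primes. We have
\begin{gather*}
\cV'-\cV=\sum\log(1+\tau p_i)+\sum\log(1+\tau q_j)+m-x'y'\in[0,4\tau m],\\
\theta'=\frac1{m^2}\sum\frac{p_i^2}{(1+\tau p_i)^2}\sum\frac{q_j^2}{(1+\tau q_j)^2}\in\Big[\frac{\theta}{(1+\tau)^4},\frac1{(1+\tau)^2}\Big].
\end{gather*}
It follows that $\Delta'\le[m(1+\tau)^2\epsilon']^{-1}\le\Delta_0/2$ and $(1+m)^{-1}\le\epsilon'\le\min(1,\epsilon+4\tau)$. Therefore
\begin{equation}\label{e:cmp}
|\cV'-\cV|\le C,\qquad|\sigma'^2-\bar\sigma^2|\le C .
\end{equation}
The variables $U_1=L(u,0)-L(0,0)$ and $U_2=L(u,w)-L(u,0)$ are nonnegative. By \eqref{e:mean} for the shift, \eqref{e:low} and \eqref{e:cmp}, we have $\E(U_1+U_2)\le C$. Step C applies to $L(u,w)$. So each of $L(0,0)$, $L(u,0)$ and $L(u,w)$ is within distance $C$ of $\cN(\cV,\bar\sigma^2)$ for $d_W$. Theorem \ref{t:1} is proved.

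\section{Second Order Analysis: Proof of Theorem \ref{t:2}}\label{s:second}

\subsection*{Outline of the proof}
When $\psi$ is an indicator, the derivatives in \eqref{e:lind} are large, but only near one point. We must show that the error terms keep their usual size when $Z_t$ is confined to a short window. Steps A and B do this by log-concavity. Steps C and D conclude for small and large $\Delta$.

\subsection{Convex functions on a window}

\begin{lemma}\label{l:win}
Let $Z$ be an affine function and $U$ a convex function of the same log-concave random vector. Assume that $\sigma\ge1$, $\|U\|_{64}\le C$, and $d_W(Z,\cN(\mu,\sigma^2))\le C$ for some $\mu$. Then, for all $z\in\mathbb R$ and $\tau\ge0$,
\[
\PP(|U|\ge\tau,\ |Z-z|\le1)\le C\sigma^{-1}(1+\tau)^{-8}.
\]
\end{lemma}

\begin{IEEEproof}
Let $\varphi$ be the standard normal density. We first recall a local limit estimate; compare \cite{bhvv}. Suppose that $f$ is log-concave and that $f-\varphi$ has integral at most $\varepsilon^2$ in absolute value over every interval, with $\varepsilon$ small. We claim that $|f-\varphi|\le C\varepsilon$.

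Every interval of length $\varepsilon$ contains a point where $f\ge\varphi-\varepsilon$ and a point where $f\le\varphi+\varepsilon$. Unimodality then gives $f\ge\varphi-C\varepsilon$ everywhere. For the upper bound at $w\ge0$, say, pick $w'\in[w-\varepsilon,w)$ with $f(w')\le\varphi(w)+C\varepsilon$. If $\varphi(w)$ exceeds a large multiple of $\varepsilon$, use $f(w)\le f(w')^2/f(2w'-w)$. Otherwise $w'>0$ and $f(w')<f(0)$, so $f(w)\le f(w')$. This proves the claim.

By Markov's inequality, we may assume in the lemma that $\sigma$ is large and $\tau\le\sigma^{1/32}$. Let $f$ be the density of $W=(Z-\mu)/\sigma$, and let $f_\tau$ be the density of $W$ on the event $\{U\le\tau\}$. By Pr\'ekopa's theorem, $f$ and $(\tau,w)\mapsto f_\tau(w)$ are log-concave. Since $d_W(W,\zeta)\le C/\sigma$, we have $d_K(W,\zeta)\le C\sigma^{-1/2}$.

The claim thus applies to $f$. For $\tau$ at least a large constant $\tau_0$, it also applies to $f_\tau$, with $\varepsilon^2=C(\sigma^{-1/2}+\tau^{-64})\le C\tau^{-16}$. Hence $f\le C$, $f-f_\tau\le C\tau^{-8}$, and $f_{\tau_0}\ge c$ on $[-1,1]$.

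For the lower tail, let $\tau\ge3\tau_0$. Joint log-concavity gives
\[
f_{(\tau_0-\tau)/2}\big(\tfrac{w+w'}2\big)\ge c\sqrt{f_{-\tau}(w)}\qquad(|w'|\le1).
\]
Integrating in $w'$, we get $\sqrt{f_{-\tau}(w)}\le C\,\PP(U\le-\tau/3)\le C\tau^{-64}$. It remains to integrate these bounds over a window of length $2/\sigma$.
\end{IEEEproof}

\subsection{The error terms on a window}

\begin{proposition}\label{p:win}
Let $\Delta\le\min(\Delta_0,c_1\sigma)$, where $c_1$ is a small universal constant. Put $Z=I-V$ and $\varsigma=\min(1,\sigma)$. Let $Y$ be either of the variables
\[
\frac\epsilon\Delta(g-x)(\tilde g-y),\qquad \frac{\epsilon}{\Delta\sqrt\theta}\Big(\kappa-\frac\theta\epsilon\Big).
\]
Then $\E\big[|Y|\,\one_{|Z-z|\le\ell}\big]\le C(\ell+\sqrt{\ell\varsigma})/\sigma$ for all $z$ and all $\ell>0$.
\end{proposition}

\begin{IEEEproof}
By Theorem \ref{t:1}, $\E|Z^\circ|\ge\sqrt{2/\pi}\,\sigma-C\Delta\ge\sigma/2$. So the log-concave density of $Z$ is at most $2/\sigma$. Also $\|Y\|_2\le C$. For $\sigma\le1$, the Cauchy-Schwarz inequality concludes. For $\sigma\ge1$, the same inequality and a covering by windows of length two reduce the claim to
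\begin{equation}\label{e:Y2}
\E\big[Y^2\one_{|Z-z|\le1}\big]\le C/\sigma .
\end{equation}

Say that $U$ has \emph{order $k$ relative to $Z'$} if it satisfies the conclusion of Lemma \ref{l:win} with $Z'$ in place of $Z$ and exponent $k$ in place of $8$. Suppose that $Z''-Z'$ has order $k$ relative to $Z'$, and that $U$ has order $k+1$ relative to $Z''$. Then $U$ has order $k$ relative to $Z'$, because
\[
\{|U|\ge\tau,\ |Z'-z|\le1\}\subset\{|Z''-Z'|\ge\tau,\ |Z'-z|\le1\}\cup\{|U|\ge\tau,\ |Z''-z|\le1+\tau\}.
\]

Fix $(u,w)\in\cB$, and let $Z_{00},Z_{0w},Z_{uw}$ be the centered versions of $L(0,0),L(0,w),L(u,w)$. Integrating Proposition \ref{p:res}(b) shows that their differences are bounded in $L^{64}$. So all three are within distance $C$ of $\cN(0,\sigma^2)$ for $d_W$.

The functions $\log(1+ue^{-\xi})$ and $e^{-j\xi}$ are convex in $\xi$. We may therefore apply Lemma \ref{l:win} to the logarithms of the eigenvalues of $G^{-1}$ or $\tilde G^{-1}$ in the relevant shifted model. It shows that the following have order $8$:
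\begin{itemize}
\item $Z_{0w}-Z_{00}$, relative to $Z_{00}$;
\item $Z_{uw}-Z_{0w}$, relative to $Z_{0w}$;
\item $\eta^j(\tr G^j)^\circ$ and $\tilde\eta^j(\tr\tilde G^j)^\circ$ at $(u,w)$, for $j\le3$, relative to $Z_{uw}$.
\end{itemize}
The variables in the last item thus have order $6$ relative to $Z_{00}$. Hence they are bounded in the seminorm
\[
\|U\|_*=\sup_z\big(\sigma\,\E[U^4\one_{|Z-z|\le1}]\big)^{1/4}.
\]
By \eqref{e:d1}, $\|\eta\tilde\eta\kappa^\circ\|_*\le C$ as well. Constants satisfy $\|1\|_*\le C$, and the means are controlled by Proposition \ref{p:res}(c) and \eqref{e:kappa}. Since $\theta\asymp1$, \eqref{e:Y2} follows.
\end{IEEEproof}

\subsection{The case $\Delta\le\Delta_0$}
We may assume $\Delta\le c_1\sigma/2$, as the theorem is trivial otherwise. Take $\psi=\one_{(-\infty,z]}$ in \eqref{e:lind}. Then
\[
|\psi_t^{(k)}(z')|\le C\ell^{-k}e^{-(z'-z)^2/(4\ell^2)}\qquad(k=1,2).
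\]
By \eqref{e:R} and \eqref{e:S}, the times with $\ell^2\ge\sigma^2/2$ contribute at most $C\Delta/\sigma+C\Delta\sqrt\theta/\sigma^2\le C\Delta/\sigma$.

At the other times, the model \eqref{e:scale} has $\sigma^2/2\le\sigma'^2\le\sigma^2$, so Proposition \ref{p:win} applies to it. Moreover $t^2\theta\ge1-e^{-\sigma^2/2}\ge\theta/2$, so $t\ge1/\sqrt2$ and $\epsilon\epsilon_t^{-2}dt\le C\theta^{-1}e^{-\ell^2}\ell\,|d\ell|$. Split the Gaussian factor into windows of length $2\ell$. These times then contribute at most
\[
C\int_0^\sigma\Big(\frac{\Delta}{\theta\,\ell}+\frac{\Delta}{\sqrt\theta\,\ell^2}\Big)\frac{\ell+\sqrt{\ell\varsigma}}{\sigma}\,e^{-\ell^2}\ell\,d\ell
\le\frac{C\Delta}{\sigma}\Big(\frac{\varsigma^2}{\theta}+\frac{\varsigma}{\sqrt\theta}\Big)\le\frac{C\Delta}\sigma .
\]

\subsection{The case $\Delta>\Delta_0$}
We keep the notations of Section \ref{s:large}, and we may assume that $\bar\sigma$ is large. We first show that $\|U_1\|_{64}\le C$. Write $U_1=\sum\log(1+u/\lambda_i)$, and let $U'=\sum\log(1+u/\max(\lambda_i,u))$. Then $0\le U'\le U_1$, so $\E U'\le C$. By Proposition \ref{p:conc} with $s=u$, all moments of $U'$ are bounded. At most $U'/\log2$ eigenvalues lie below $u$, whence
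\[
U_1\le CU'\big(1+\log_+(u/\lambda_1)\big).
\]
Since $\E\log_+(u/\lambda_1)\le\E U_1\le C$, the median $\lambda_{\rm med}$ of $\lambda_1$ is at least $cu$. The function $\PP(\lambda_1\ge\cdot)$ is log-concave and equals $1$ at $0$. So $\PP(\lambda_1<\varepsilon\lambda_{\rm med})\le1-2^{-\varepsilon}\le\varepsilon$ for $\varepsilon\le1$. All moments of $\log_+(u/\lambda_1)$ are therefore bounded, and $\|U_1\|_{64}\le C$.

The variable $U_1$ is convex in $(\log\lambda_i)$. By Lemma \ref{l:win},
\[
\PP\big(L(0,0)\le z<L(u,0)\big)\le\sum_{k\ge0}\PP\big(U_1\ge k,\ z-k-1<L(0,0)\le z-k\big)\le C/\bar\sigma .
\]
Thus $d_K(L(0,0),L(u,0))\le C/\bar\sigma$. The mirror argument in the model $(A+u,B)$ gives $d_K(L(u,0),L(u,w))\le C/\bar\sigma$. Step C applied to $L(u,w)$, together with \eqref{e:cmp}, completes the proof of Theorem \ref{t:2}.

\section{Necessity and Optimality}\label{s:nec}

\subsection{Sufficiency of the criterion and proof of Corollary \ref{c:1}}
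If $\theta\le1/2$, then $\bar\sigma^2\asymp\theta$, because $m\ge\sqrt\theta$. So $\bar\Delta/\bar\sigma\le Cr^{-1/2}$ by \eqref{e:par}.

If $\theta>1/2$, then $p_*q_*>1/2$, so $r\asymp m^2$ and $\bar\sigma\ge c$. Either $\epsilon\ge m^{-1/2}$ and $\Delta\le m^{-1/2}$, or $\bar\sigma^2\ge\frac12\log m$.

In all cases $\bar\Delta/\bar\sigma\le C[\log(1+r)]^{-1/2}$. With Theorem \ref{t:2}, this shows that (i) implies (ii) in Theorem \ref{t:3}, and (ii) obviously implies (iii). Corollary \ref{c:1} follows since $p_i/p_*\ge a_*/a_i$ and $q_j/q_*\ge b_*/b_j$, whence $r\ge\sr(D)\sr(\tilde D)$.

\subsection{Necessity of the criterion}
Order the indices so that $a_1=a_*$ and $b_1=b_*$. Let $\hat I$ be obtained from $I$ by resampling $X_{11}$.

\begin{lemma}\label{l:resample}
If $\Delta\to0$ and $\theta\to0$, then $\liminf\PP(\hat I-I\ge\tau\Delta)\ge ce^{-6\tau}$ for each $\tau>0$.
\end{lemma}

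\begin{IEEEproof}
By \eqref{e:loop} and Proposition \ref{p:res}, $(a_1+y)\E G_{11}=1+O(\Delta)$. The Poincar\'e-Nash inequality \cite{src}, with \eqref{e:dX} and \eqref{e:kappa}, gives $\var G_{11}\le2\E[\|G\|^2\kappa]\le C\theta/\eta^2$. With the mirror estimates, $G_{11}\tilde G_{11}/\Delta\to1$ in probability.

If $\xi$ is the increment of $X_{11}$, a rank-two update of $\mathcal H$ gives
\[
e^{\hat I-I}=|1+\xi\bar K_{11}|^2+|\xi|^2G_{11}\tilde G_{11}.
\]
Given $X$ with $|X_{11}|\le1$, the density of $\xi$ is at least $ce^{-2|\xi|^2}$. So the event $\{|\xi|^2\ge3\tau,\ \mathrm{Re}(\xi\bar K_{11})\ge0\}$ has conditional probability at least $ce^{-6\tau}$. If moreover $G_{11}\tilde G_{11}\ge\Delta/2$, then $\hat I-I\ge\log(1+3\tau\Delta/2)$, which eventually exceeds $\tau\Delta$.
\end{IEEEproof}

Suppose that (iii) holds and that $r$ is bounded along a subsequence. In the rest of this subsection, constants may depend on the sequence. After a further extraction, either $\Delta\to0$ or $\Delta\ge c$.

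\emph{First case: $\Delta\to0$.} By \eqref{e:par}, $\theta\to0$ and $\bar\sigma\le C\Delta$. Theorem \ref{t:1} gives $\E|I-V|\le C\Delta$, so $s\le C\Delta$. Then (iii) yields $\limsup\PP(\hat I-I\ge\tau\Delta)\le Ce^{-c\tau^2}$. This contradicts Lemma \ref{l:resample} for large $\tau$.

\emph{Second case: $\Delta\ge c$.} Then $m$ is bounded: $m\le2v\le2/\Delta$ if $\theta\le1/2$, and $m^2\le2r$ otherwise. Theorem \ref{t:1} gives $\E|I-V|\le C$, so $s$ and $\mu-V$ are bounded.

We claim that $s$ stays away from $0$. If not, the bound on log-concave densities forces $\var I\to0$ along a subsequence. By Lemma \ref{l:shift}, choose $u$ with $\Delta(u,0)=(\var I)^{1/4}$. Then $\theta(u,0)\le m\Delta(u,0)\to0$, and Lemma \ref{l:resample} gives $\var L(u,0)\ge c(\var I)^{1/2}$. But $L(u,0)$ and $L(0,0)-L(u,0)$ are increasing in $\lambda$, so association gives $\var L(u,0)\le\var I$. This is a contradiction.

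Hence a subsequence of $I-V$ converges to a nondegenerate Gaussian law. We show that the upper tail of $I-V$ is too light for this. Let $W_{ij}=\sqrt{p_iq_j/m}\,X_{ij}$. By \eqref{e:cb}, $I-V\le m+\log\det(1+WW^*)$. Delete from $W$ the $k$ rows with the largest $p_i$ and the $k$ columns with the largest $q_j$, and call the result $W'$. Its entries have variance at most $m/k^2$. Interlacing of singular values gives
\[
I-V\le m+2k\log(1+\|W\|_F^2)+\|W'\|_F^2 ,
\]
where $\|\cdot\|_F$ is the Frobenius norm. Since $\E\|W\|_F^2=m$, Chernoff's bound gives
\[
\PP(\|W\|_F^2>2m+\tau)\le e^{-\tau/(2m)},\qquad \PP(\|W'\|_F^2>2m+\tau)\le e^{-\tau k^2/(2m)}.
\]
Take $k=\lceil z^{2/3}\rceil$, and bound the probabilities of $\|W\|_F^2>z^3$ and $\|W'\|_F^2>z/2$. We get $\PP(I-V>z)\le e^{-cz^{7/3}}$ for large $z$, uniformly along the sequence. No nondegenerate Gaussian law has such a tail. Theorem \ref{t:3} is proved.

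\subsection{Proof of Proposition \ref{p:sharp}}
As $\rho\to\infty$, we have $p_i\to1$, $m\to N$, and $q_j,\theta\to N/n$. This gives the limits of $\Delta$ and of $\bar\sigma^2$, the latter being also that of $\sigma^2$. We now work with the limiting values. The variable $I-V$ converges in law to
\[
Z=\sum_{j=n-N+1}^n\Big(\log\Gamma_j-\int_{j-1}^j\log\xi\,d\xi\Big),
\]
where the $\Gamma_j$ are independent Gamma variables of shape $j$. The $j$th term has a positive mean of order $j^{-2}$, and $\sum_jj^{-2}\asymp\theta\Delta$. By the Weierstrass product for the Gamma function,
\[
\arg\E e^{\mathrm itZ}=t\,\E Z+\sum_j\sum_{k\ge0}\Big(\frac t{j+k}-\arctan\frac t{j+k}\Big).
\]
Let $\phi$ be the characteristic function of $W=Z/\sigma$. Since $1/\sigma\le n-N+1$ and $\theta\asymp\min(1,\sigma^2)$, we obtain
\[
0\le\arg\phi(s)\le C(s+s^3)\Delta/\sigma\quad(s\ge0),\qquad \arg\phi(s)\ge cs^3\Delta/\sigma\quad(0\le s\le1).
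\]
Also $\var W\le2$, so $|\phi|\ge c$ on $[0,1/2]$. When $\Delta/\sigma$ is small, it follows that
\[
\E\big[We^{-W^2/2}\big]=\sqrt{2/\pi}\int_0^\infty se^{-s^2/2}\,\mathrm{Im}\,\phi(s)\,ds\ge c\Delta/\sigma .
\]
The function $we^{-w^2/2}$ is odd, bounded, $1$-Lipschitz and of bounded variation. Both lower bounds follow.

\appendices

\section{Proof of Lemma \ref{l:shift}}\label{a:shift}
Put $\mathsf y=u+y(u,w)$ and $\mathsf x=w+x(u,w)$. Let $\alpha_k=\sum(a_i+\mathsf y)^{-k}$ and $\beta_k=\sum(b_j+\mathsf x)^{-k}$. Then $\mathsf x=w+\alpha_1$, $\mathsf y=u+\beta_1$ and $\theta=\alpha_2\beta_2$. Differentiating,
\[
\partial_u\mathsf y=\partial_w\mathsf x=1/\epsilon,\qquad \partial_u\mathsf x=-\alpha_2/\epsilon .
\]
Since $\partial_u\cV=x$, we get $\partial_u\partial_w\cV=1/\epsilon-1=\theta/\epsilon$.

Next, $\epsilon\,\partial_u\theta=2(\alpha_2^2\beta_3-\alpha_3\beta_2)\le0$, because $\alpha_2^2\le\alpha_1\alpha_3$ and $\beta_3\le\beta_2/\mathsf x\le\beta_2/\alpha_1$. The product
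\[
\Pi=(a_*+\mathsf y)(b_*+\mathsf x)=(a_*+\mathsf y)(b_*+w)+\sum_i\frac{a_*+\mathsf y}{a_i+\mathsf y}
\]
increases to infinity with $u$. By symmetry, $\theta$ decreases and $\Pi$ increases with $w$ too. This gives the claims on $\Delta=1/(\epsilon\Pi)$. Also $m(u,0)=\sum\mathsf x/(b_j+\mathsf x)$ decreases with $u$.

On $\cB$ we have $\mathsf x\le x(0,0)+w/\epsilon(0,0)$, so $b_*+\mathsf x$ is at most twice its value at the origin. As $\Pi$ increases, $a_*+\mathsf y$ is at least half its value at the origin. As $\epsilon$ increases, $\eta(u,w)\ge\eta/2$.

\section{Proof of Proposition \ref{p:struct}}\label{a:struct}
All the statements pass to limits in $A$, so we may assume that the $a_i$ are distinct. Order the columns $X_j$ of $X$ so that $b_1\ge\dots\ge b_n$, and put $b_{n+1}=0$. Let $\lambda^{(j)}$ be the ordered spectrum of $A+\sum_{l\le j}X_lX_l^*/b_l$. Write $|\lambda|=\sum\lambda_i$ and $\Van(\lambda)=\prod_{i<k}(\lambda_k-\lambda_i)$.

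We recall the transition density of this sequence \cite{fr}. Given the first $j-1$ columns, let $\mu=\lambda^{(j-1)}$. The squared moduli $e_i$ of the coordinates of $X_j/\sqrt{b_j}$ in the eigenbasis are independent and exponential with rate $b_j$. The new eigenvalues solve $\sum_ie_i/(\lambda-\mu_i)=1$. This is a bijection onto the set $\{\mu\prec\lambda\}=\{\mu_1<\lambda_1<\dots<\mu_N<\lambda_N\}$, with
\[
e_i=\frac{\prod_k(\lambda_k-\mu_i)}{\prod_{k\ne i}(\mu_k-\mu_i)},\qquad \sum e_i=|\lambda|-|\mu| .
\]
By Cauchy's determinant, the Jacobian is $\Van(\lambda)/\Van(\mu)$. The whole array therefore has a density proportional to
\begin{equation}\label{e:dens}
\Van(\lambda^{(n)})\,\exp\Big(-\sum_{j=1}^n(b_j-b_{j+1})|\lambda^{(j)}|\Big)\prod_{j=1}^n\one_{\lambda^{(j-1)}\prec\lambda^{(j)}} .
\end{equation}

(a) The function \eqref{e:dens} is log-concave. It is also log-concave in the variables $\xi=\log\lambda$. Indeed, the constraints stay linear, $\log(e^{\xi_k}-e^{\xi_i})$ is concave, the coefficients $b_j-b_{j+1}$ are nonnegative, and the Jacobian is log-linear. Finally, $I$ is a nonconstant affine function of $(\log\lambda_i^{(n)})$.

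(b) The constraints define a sublattice, and $\log(\lambda_k-\lambda_i)$ has a nonnegative mixed derivative. So \eqref{e:dens} satisfies the lattice condition of \cite{kr}. Factors depending on a single variable preserve this condition.

(c) We have $e^{-b(|\lambda|-|\mu|)}\one_{\mu\prec\lambda}=\det[e^{-b(\lambda_k-\mu_i)}\one_{\lambda_k>\mu_i}]$. By Andr\'eief's identity, $\lambda^{(n)}$ thus has a density proportional to $\Van(\lambda)\det[\phi_i(\lambda_k)]$, for some functions $\phi_i$.

Suppose $N\ge2$. Let $c_k\in\mathbb R^N$ have coordinates $\int\lambda^k\phi_i(\lambda)\,d\lambda$, and put
\[
[k,l]=\frac{\det(c_k,c_1,\dots,c_{N-2},c_l)}{\det(c_0,c_1,\dots,c_{N-1})}.
\]
Andr\'eief's identity gives
\begin{gather*}
[0,N-1]=1,\qquad[0,N]=\E\tr M,\qquad[-1,N-1]=\E g,\qquad[-1,N]=\E[g\tr M]-1,\\
[-1,0]=(-1)^N\E[(\det M)^{-1}],\qquad[N-1,N]=(-1)^N\E[\det M].
\end{gather*}
The Pl\"ucker relation $[-1,0][N-1,N]=[-1,N-1][0,N]-[-1,N][0,N-1]$ now reads
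\[
\E[\det M]\,\E[(\det M)^{-1}]=1-\cov(\tr M,g).
\]
This identity is trivial for $N=1$. We conclude by \eqref{e:loop}.

\section{Proof of Proposition \ref{p:res}}\label{a:res}

\subsubsection{An auxiliary variable}
Let $\E_-$ be the expectation reweighted by $(\det M)^{-1}$. Under this law, and given $X$, draw $\phi\sim\mathcal{CN}(0,G)$. Put $S=\|\phi\|^2$ and $s=S/x$. By association,
\begin{equation}\label{e:aux}
\E g\le\E_-g=\E_-S,\qquad \E\|G\|^k\le\E_-\|G\|^k\le\E_-S^k/k!\,.
\end{equation}
The joint weight of $(X,\phi)$ is $e^{-\phi^*M\phi}$ times the Gaussian density of $X$. Integrating out $X$ shows that $S$ has a density proportional to $\omega(S)\prod_j(b_j+S)^{-1}$, where $\omega$ is the convolution of the $N$ functions $e^{-a_iS}\one_{S>0}$. Let $z=\omega'(S)/\omega(S)$. The density $f$ of $s$ satisfies
\begin{equation}\label{e:Lam}
\Lambda(s):=-\frac{sf'(s)}{f(s)}=(m-Sz)+(s-1)\sum_j\frac{q_j(1-q_j)}{1+q_j(s-1)} .
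\end{equation}
We claim that
\begin{equation}\label{e:Sz}
(s-v_p/m)(m-Sz)\ge v_p(s-1)\qquad\text{for }s>v_p/m .
\end{equation}
Taking Laplace transforms shows that $S\omega(S)=\sum_i\int_0^S\omega(S-\xi)e^{-a_i\xi}d\xi$. As $\omega$ is log-concave, $\omega(S-\xi)\le\omega(S)e^{-z\xi}$. If $z>0$, we deduce that
\[
Sz\le\sum_i\frac z{a_i+z}\le m+v_p\Big(\frac zy-1\Big),
\]
the last step being the tangent bound at $z=y$. Since $z/y=Sz/(ms)$, this reads $Sz(s-v_p/m)\le s(m-v_p)$. That inequality is trivial when $z\le0$, and it is equivalent to \eqref{e:Sz}.

\subsubsection{Proof of (a)}
If $p_*\le1/2$, then $\|G\|\le1/a_*\le2/\eta$. Suppose $p_*>1/2$, and put $s_0=1+1/q_*$. For $s\ge s_0$, \eqref{e:Lam} and \eqref{e:Sz} give
\[
\Lambda(s)\ge\frac{v_p}2+\frac{v_q}{2q_*}\ge\nu:=\frac v{4q_*}\ge\frac1{8\Delta}.
\]
For the middle inequality, use $v_q\ge m/2$ if $q_*\le1/2$, and \eqref{e:v} otherwise. So $s^\nu f(s)$ is nonincreasing beyond $s_0$, and $s$ exceeds $\tau s_0$ with probability at most $\tau^{1-\nu}$ for $\tau\ge1$.

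Let $k=\lfloor\nu/4\rfloor$, which is large if $\Delta_0$ is small. Then $\E_-s^k\le2s_0^k$. By \eqref{e:aux}, $\E\|G\|^k\le2(exs_0/k)^k$, and $xs_0/k\le Cx/v\le C/\eta$. Smaller exponents follow by H\"older's inequality.

\subsubsection{Proof of (b)}
By (a) and Markov's inequality, there is $h=c\eta$ such that $\PP(\lambda_1<2h)\le e^{-c/\Delta}\le1/2$. Proposition \ref{p:conc}, with parameter $h$, applies to constant multiples of
\[
Y_j=\sum_i\frac{h^j}{\max(\lambda_i,h)^j}\quad(j=1,2,3),\qquad Y_0=\sum_i(2-\lambda_i/h)_+ .
\]
Since $Y_0$ vanishes with probability at least $1/2$, its mean is bounded, and hence so are all its moments. Now
\[
0\le h^j\tr G^j-Y_j\le Y_0\,(h\|G\|)^j\,\one_{\lambda_1<h}.
\]
By H\"older's inequality and (a), the right side has $L^{64}$ norm at most $Ce^{-c/\Delta}\le C\Delta$. This proves (b).

\subsubsection{Proof of (c)}
Put $\xi=g/x-1$ and $\tilde\xi=\tilde g/y-1$. By (b), $\|\xi^\circ\|_2\le C/(\eta x)=Cp_*/v$, and we must show that $|\E\xi|\le Cp_*/v$. We first prove
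\begin{equation}\label{e:plus}
\|g/x\|_2\le C,\qquad\|\xi_+\|_2\le C/v .
\end{equation}

Suppose $v\ge4$, and let $F(s)=(s-v_p/m)_+$. The last term of \eqref{e:Lam} is at least $v_q(s-1)/s$, and $F(s)/s$ is nondecreasing. With \eqref{e:Sz} and \eqref{e:v}, this gives
\[
F\Lambda\ge v_p(s-1)+(1-v_p/m)v_q(s-1)=v(s-1)\qquad(s>0).
\]
Integration by parts gives $\E_-[F\Lambda]=\E_-[(sF)']\le2\E_-s$. Hence $\E_-s\le v/(v-2)\le1+4/v$. By \eqref{e:aux}, $\E\xi\le4/v$, and \eqref{e:plus} follows.

Suppose $v<4$. Then $\theta\le v\Delta\le1/2$. We have $G_{ii}\le1/a_i\le2p_i/y$ if $p_i\le1/2$, and $G_{ii}\le2p_i\|G\|$ otherwise. So $g/x\le2+2y\|G\|$, and (a) gives \eqref{e:plus} again.

Finally, dividing the first identity of \eqref{e:loop} by $a_i+y$ and summing gives
\[
\E\xi=-\E\Big[\tilde\xi\cdot\frac1x\sum_ip_iG_{ii}\Big],\qquad 0\le\frac1x\sum_ip_iG_{ii}\le p_*\frac gx .
\]
With \eqref{e:plus} and its mirror image, $-\E\xi\le C\|\tilde\xi_+\|_2\le C/v$. So $\|\xi\|_2\le C/v$, and likewise $\|\tilde\xi\|_2\le C/v$. The same identity now yields $|\E\xi|\le Cp_*\|\tilde\xi\|_2\le Cp_*/v$, as required.

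\end{document}
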